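\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[left=3.3cm, right=3.3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\rd}{\,\mathrm{d}}

\begin{document}

\title[A direct proof of the noncommutative factor theorem]{A direct proof of the noncommutative factor theorem \\ for lattices in product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

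\begin{abstract}
We give a short proof of the Boutonnet--Houdayer noncommutative factor theorem for lattices in product groups. We show that almost every coordinate slice of the zeroth Fourier coefficient of an element $x$ of the boundary crossed product is an ultraweak limit of conjugates of $x$ by lattice elements. The classification of intermediate von Neumann subalgebras follows at once. The proof uses neither the dichotomy theorem for boundary structures nor the Bader--Shalom factor theorem, and it shows that the boundary freeness assumption can be dropped.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $H$ be a locally compact second countable (lcsc) group. We call $\mu \in \Prob(H)$ {\bf admissible} when it has a density with respect to Haar measure and its support is a neighborhood of the identity that generates $H$ as a semigroup. The {\bf Furstenberg--Poisson boundary} of $(H,\mu)$ is a standard probability space $(B,\nu)$ with a nonsingular $H$-action such that $\mu \ast \nu = \nu$ and such that the Poisson transform
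$$f \longmapsto \Big( h \mapsto \int_B f(hb) \rd\nu(b) \Big)$$
is an isometry from $\rL^\infty(B)$ onto the bounded $\mu$-harmonic functions on $H$. The center $\mathscr Z(H)$ acts trivially on $B$, and the Furstenberg--Poisson boundary of a finite product of such pairs is the product of their Furstenberg--Poisson boundaries (see \cite{Fu63} and \cite[Section 2 and Corollary 3.2]{BS06}).

An $(H,\mu)$-{\bf boundary} is an equivariant measurable factor $C$ of $B$. We identify two boundaries when they define the same subalgebra $\rL^\infty(C) \subset \rL^\infty(B)$. By Mackey's point realization theorem \cite{Mac62}, every $H$-invariant von Neumann subalgebra of $\rL^\infty(B)$ is of this form.

\begin{definition}
The {\bf quasi-center} $\mathscr{QZ}(H)$ consists of the elements of $H$ whose centralizer is open.
\end{definition}

We work in the following setting. Let $d \geq 2$. For $1 \leq i \leq d$, let $G_i$ be an lcsc group, $\mu_i \in \Prob(G_i)$ an admissible measure and $(B_i,\nu_i)$ the associated Furstenberg--Poisson boundary. Put $G = \prod_i G_i$ and $(B,\nu) = \prod_i (B_i,\nu_i)$, and let $p_i : G \to G_i$ be the coordinate projections. Let $\Gamma < G$ be a lattice with finite center. We assume that for every $i$,
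\begin{equation}\label{eq-hyp}
p_i|_\Gamma \text{ is injective with dense range} \quad \text{and} \quad \mathscr{QZ}(G_i) = \mathscr Z(G_i).
\end{equation}
By density, $\mathscr Z(\Gamma)$ is central in $G$, so the group $\Lambda = \Gamma/\mathscr Z(\Gamma)$ acts on $B$. We write $\rL(\Lambda \curvearrowright B) = \rL^\infty(B) \rtimes \Lambda$ for the {\bf group measure space} von Neumann algebra, $(u_\lambda)_{\lambda \in \Lambda}$ for its canonical unitaries and $\rE$ for the canonical conditional expectation onto $\rL^\infty(B)$.

Our purpose is to give a direct proof of the {\bf Noncommutative Factor Theorem (NFT)} of Boutonnet and Houdayer \cite[Theorem A]{BH23}, in the following form.

\begin{letterthm}[NFT for lattices in products]\label{thmA}
In the above setting, let $M$ be a von Neumann algebra with $\rL(\Lambda) \subset M \subset \rL(\Lambda \curvearrowright B)$.

Then there are unique $(G_i,\mu_i)$-boundaries $C_i$, $1 \leq i \leq d$, such that
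$$M = \rL(\Lambda \curvearrowright C_1 \times \cdots \times C_d).$$
\end{letterthm}

In \cite{BH23}, this conclusion is obtained under two further assumptions. The first is that $\Gamma$ projects densely to every product of $d-1$ factors. The second is the {\bf boundary freeness condition}: in every nontrivial $(G_i,\mu_i)$-boundary, each noncentral element of $G_i$ has a null fixed point set. We need neither of them.

\begin{example}
Let the $G_i$ be connected noncompact simple Lie groups with trivial center and let $\Gamma < G$ be an irreducible lattice. Then \eqref{eq-hyp} holds. For suitable $\mu_i$, we have $B = G/P$, where $P$ is a minimal parabolic subgroup \cite{Fu63}. Theorem \ref{thmA} says that the intermediate algebras are the $\rL(\Gamma \curvearrowright G/Q)$, where $Q$ is a parabolic subgroup containing $P$.
\end{example}

We deduce Theorem \ref{thmA} from a statement about subalgebras that need not contain $\rL(\Lambda)$.

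\begin{letterthm}[Invariant subalgebras]\label{thmB}
In the above setting, let $M \subset \rL(\Lambda \curvearrowright B)$ be a unital von Neumann subalgebra such that $u_\lambda M u_\lambda^* = M$ for all $\lambda \in \Lambda$.

Then there are $(G_i,\mu_i)$-boundaries $C_i$, $1 \leq i \leq d$, such that
$$\rE(M) = M \cap \rL^\infty(B) = \rL^\infty(C_1 \times \cdots \times C_d).$$
\end{letterthm}

For lattices in semisimple Lie groups all of whose simple factors have higher rank, Theorem \ref{thmB} is due to Amrutam and Hartman \cite[Lemma 5.5]{AH24} (see also \cite{Zh26}).

Let us compare the two proofs of the NFT. Boutonnet and Houdayer refine a contraction lemma of Peterson \cite[Lemma 5.1]{Pe14} by means of the random ergodic theorem, and use it to determine the $G_i$-continuous elements of the crossed product. When $M \neq \rL(\Lambda)$, the dichotomy theorem \cite[Theorem 5.8]{BBHP22} then places a nontrivial boundary inside $M$. Boundary freeness and Suzuki's theorem \cite[Theorem 3.6]{Su20} show that $M$ is a crossed product, and the Bader--Shalom factor theorem \cite[Theorem 1.7]{BS06} identifies its coefficient algebra. The recent extension by Amrutam, Jiang and Zhou \cite{AJZ26} follows the same route.

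We replace this chain by one limit. For $x \in \rL(\Lambda \curvearrowright B)$, freeze all the variables of the function $\rE(x)$ except the $i$-th. We show that almost every such {\bf slice} is an ultraweak limit of conjugates $u_\lambda^* x u_\lambda$ (Theorem \ref{thm-slice}). If $x \in M$, all these slices therefore lie in $M \cap \rL^\infty(B_i)$. This gives at the same time the inclusion $\rE(M) \subset M$ and the product structure of $\rE(M)$. The only dynamical input is a contraction lemma, which we prove in a few lines with a subharmonic function on $\Gamma \backslash G$. Beyond the facts on boundaries recalled above, we use only basic measure theory and von Neumann algebra theory.

Several ideas are borrowed. Recovering slices by contraction goes back to Margulis' proof of his factor theorem \cite[Chapter IV]{Ma91}. The statement of Lemma \ref{lem-contraction} is a variant of \cite[Lemma 5.1]{Pe14} and \cite[Lemma 2.2]{BH23} (see also \cite{CS14} for contractive actions of lattices). The use of essential values, of nowhere dense centralizers and of the square summability of Fourier coefficients comes from the proof of \cite[Theorem 2.1]{BH23}, where they serve to show that certain elements are not $G_i$-continuous. Weak limits of conjugates are used to remove Fourier coefficients in \cite{AD26}, for Thompson's group $F$.

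The closest antecedent of Theorem \ref{thm-slice} is due to Houdayer and Le Bars \cite{HL26}. For products of rank one boundaries, they show that slices of $\rE(x)$ belong to an intermediate $\mathrm C^*$-algebra containing $x$. Their argument rests on north--south dynamics, topological freeness and Powers averaging, and their classification also goes through a commutative factor theorem. Our contribution is the measurable slice theorem for arbitrary Furstenberg--Poisson boundaries, with no averaging and no freeness, together with the short proof of the contraction lemma.

{\hypersetup{linkcolor=black} \tableofcontents}

\section{Slices in noncommutative boundaries}

In this section, $G = G_1 \times G_2$ and $(B,\nu) = (B_1 \times B_2, \nu_1 \otimes \nu_2)$, and $\Gamma < G$ is a lattice such that $p_1(\Gamma)$ is dense in $G_1$. The group $\Gamma$ acts on $B_i$ through $p_i$. We use the standard continuity properties of a nonsingular action of an lcsc group: the map $g \mapsto g_\ast \nu_i$ is continuous for the total variation norm, and $g \mapsto f \circ g$ is $\|\cdot\|_2$-continuous for every $f \in \rL^\infty(B_i)$.

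The first lemma says that we can contract $B_2$ with a lattice element whose first coordinate lies in a prescribed open set.

\begin{lem}\label{lem-contraction}
Let $U \subset G_1$ be a nonempty open set and $Y \subset B_2$ a nonnull measurable set. Then
$$\sup \left\{ \nu_2(\gamma^{-1} Y) \mid \gamma \in \Gamma, \ p_1(\gamma) \in U \right\} = 1.$$
\end{lem}

\begin{proof}
Let $\theta(h) = \nu_2(h^{-1}Y)$, $h \in G_2$, be the Poisson transform of $\mathbf 1_Y$. It is $\mu_2$-harmonic and $\sup \theta = 1$. Pick nonempty open sets $V, W \subset G_1$ with $WV^{-1} \subset U$, and define a left $\Gamma$-invariant Borel function $F : G_1 \times G_2 \to [0,1]$ by
$$F(g,h) = \sup_{\gamma \in \Gamma} \, \mathbf 1_W(p_1(\gamma) g) \, \theta(p_2(\gamma) h).$$
It suffices to find $g \in V$ with $F(g,e) = 1$. For every $g \in G_1$, the function $F(g,\cdot)$ has the following properties.
\begin{itemize}
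\item [$(\rm i)$] It is continuous, since $|F(g,h) - F(g,h')| \leq \|h_\ast \nu_2 - h'_\ast \nu_2\|$.
\item [$(\rm ii)$] Its supremum is $1$, since $p_1(\Gamma)$ meets $Wg^{-1}$ and $\sup \theta = 1$.
\item [$(\rm iii)$] It satisfies $F(g,h) \leq \int F(g,hk) \rd\mu_2(k)$, being a supremum of harmonic functions.
\end{itemize}

View $F$ as a function on $\Gamma \backslash G$, and let $m$ be the $G$-invariant probability measure on this space. Expanding the square, then using the invariance of $m$ and $(\rm iii)$, we get
$$\iint |F(zk) - F(z)|^2 \rd\mu_2(k) \rd m(z) = 2 \int F(z) \Big( F(z) - \int F(zk) \rd\mu_2(k) \Big) \rd m(z) \leq 0.$$
By Fubini's theorem, there is $g \in V$ such that $F(g,hk) = F(g,h)$ for Haar-almost every $h$ and $\mu_2$-almost every $k$. By $(\rm i)$, this equality holds for all $h \in G_2$ and all $k \in \supp(\mu_2)$. As $\supp(\mu_2)$ generates $G_2$, the function $F(g,\cdot)$ is constant, and $(\rm ii)$ gives $F(g,e) = 1$.
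\end{proof}

For the rest of the section, we also assume that $\mathscr Z(\Gamma)$ is finite and central in $G$, that $p_1|_\Gamma$ is injective and that $\mathscr{QZ}(G_1) = \mathscr Z(G_1)$. We write $\overline\gamma$ for the image of $\gamma \in \Gamma$ in $\Lambda = \Gamma/\mathscr Z(\Gamma)$.

An element $x \in \rL(\Lambda \curvearrowright B)$ is determined by its {\bf Fourier coefficients} $x_\lambda = \rE(x u_\lambda^*)$, $\lambda \in \Lambda$. Since $u_s f u_s^* = f \circ s^{-1}$ for $f \in \rL^\infty(B)$ and $s \in \Lambda$, we have
\begin{equation}\label{eq-fourier}
\sum_{\lambda \in \Lambda} |x_\lambda|^2 = \rE(xx^*) \leq \|x\|^2
\quad \text{and} \quad
(u_s^* x u_s)_\lambda = x_{s \lambda s^{-1}} \circ s.
\end{equation}

\begin{thm}\label{thm-slice}
Let $x \in \rL(\Lambda \curvearrowright B)$. For almost every $b \in B_2$, the slice $\rE(x)(\cdot,b) \in \rL^\infty(B_1)$ belongs to the ultraweak closure of $\{u_\lambda^* x u_\lambda \mid \lambda \in \Lambda\}$.
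\end{thm}

\begin{proof}
Assume that $\|x\| \leq 1$, and choose Borel representatives of the $x_\lambda$ such that $\sum_\lambda |x_\lambda|^2 \leq 1$ everywhere. The map $b \mapsto x_e(\cdot,b)$ is measurable from $B_2$ to the separable space $\rL^2(B_1)$. Hence for almost every $b$, the slice $x_e(\cdot,b)$ is an essential value of this map, that is, each of its neighborhoods has a nonnull preimage. Fix such a slice $a$, and regard it as a function on $B$. Note that $|a| \leq 1$.

Let $(K_n)_{n \geq 1}$ be an increasing sequence of finite sets with union $\Lambda \setminus \{e\}$, and let $(O_n)_{n \geq 1}$ be a decreasing basis of open neighborhoods of $e$ in $G_1$. For each $n$, we make two choices.

Firstly, we choose a finite set $S_n \subset \Lambda$ and a nonnull set $Y_n \subset B_2$ such that the function
$$w_n = |x_e - a|^2 + \sum_{\lambda \notin S_n} |x_\lambda|^2$$
satisfies
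\begin{equation}\label{eq-small}
\int_{B_1} w_n(c,b) \rd\nu_1(c) < \frac1n \quad \text{for all } b \in Y_n.
\end{equation}
This is possible because the set of $b$ with $\|x_e(\cdot,b) - a\|_2^2 < 1/n$ is nonnull, each such $b$ satisfies the required inequality for some finite subset of $\Lambda$ by dominated convergence, and there are only countably many finite subsets. Note that $0 \leq w_n \leq 5$.

Secondly, we choose $\gamma_n \in \Gamma$ such that
\begin{equation}\label{eq-choice}
p_1(\gamma_n) \in O_n, \qquad \nu_2(\gamma_n^{-1} Y_n) > 1 - \frac1n, \qquad \overline\gamma_n K_n \overline\gamma_n^{\,-1} \cap S_n = \emptyset.
\end{equation}
To do so, take $s, t \in \Gamma$ with $\overline s \in K_n$ and $\overline t \in S_n$. There are finitely many such pairs, as $\mathscr Z(\Gamma)$ is finite. Since $s \notin \mathscr Z(\Gamma)$ and $p_1|_\Gamma$ is injective, $p_1(s)$ is not in $\mathscr Z(G_1) = \mathscr{QZ}(G_1)$. Its centralizer is therefore a closed subgroup with empty interior. The set
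$$\{g \in G_1 \mid g \, p_1(s) \, g^{-1} = p_1(t)\}$$
is empty or a coset of this centralizer, so it is closed and nowhere dense. Removing these finitely many sets from $O_n$ leaves a nonempty open set $U_n$. Lemma \ref{lem-contraction}, applied to $U_n$ and $Y_n$, gives $\gamma_n$ satisfying \eqref{eq-choice}.

We now pass to the limit. By \eqref{eq-small} and \eqref{eq-choice},
\begin{align*}
\int_B w_n \circ \gamma_n \rd\nu
&\leq \int_B w_n \rd(\nu_1 \otimes (\gamma_n)_\ast \nu_2) + 5 \|(\gamma_n)_\ast \nu_1 - \nu_1\| \\
&\leq \frac1n + \frac5n + 5 \|(\gamma_n)_\ast \nu_1 - \nu_1\| \longrightarrow 0.
\end{align*}
Put $y_n = u_{\overline\gamma_n}^* x u_{\overline\gamma_n}$. By \eqref{eq-fourier} and the last condition in \eqref{eq-choice},
$$|(y_n)_e - a \circ \gamma_n|^2 \leq w_n \circ \gamma_n
\quad \text{and} \quad
|(y_n)_\lambda|^2 \leq w_n \circ \gamma_n \ \text{ for all } \lambda \in K_n.$$
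Moreover, $\|a \circ \gamma_n - a\|_2 \to 0$ because $a \in \rL^\infty(B_1)$ and $p_1(\gamma_n) \to e$. Thus, in $\rL^2(B)$, we have $(y_n)_e \to a$ and $(y_n)_\lambda \to 0$ for every $\lambda \neq e$. The bounded sequence $(y_n)$ has an ultraweak cluster point $y$. Since the maps $z \mapsto z_\lambda$ are normal, $y$ has the same Fourier coefficients as $a$. Hence $y = a$.
\end{proof}

\section{Proofs of the main results}

We return to the setting of the introduction.

\begin{proof}[Proof of Theorem \ref{thmB}]
For each $i$, the von Neumann algebra $M \cap \rL^\infty(B_i)$ is invariant under the dense subgroup $p_i(\Gamma)$, and hence under $G_i$. It is therefore equal to $\rL^\infty(C_i)$ for some $(G_i,\mu_i)$-boundary $C_i$. Put $C = \prod_i C_i$. Since the algebras $\rL^\infty(C_i)$ generate $\rL^\infty(C)$, we have
$$\rL^\infty(C) \subset M \cap \rL^\infty(B) \subset \rE(M).$$

Conversely, let $x \in M$. Fix $i$ and apply Theorem \ref{thm-slice} to the decomposition $G = G_i \times \prod_{j \neq i} G_j$. Since $M$ is invariant and ultraweakly closed, almost every slice of $\rE(x)$ in the $i$-th variable lies in $M \cap \rL^\infty(B_i) = \rL^\infty(C_i)$. In other words, $\rE(x) \in \rL^2(B)$ is fixed by $1 \otimes \cdots \otimes q_i \otimes \cdots \otimes 1$, where $q_i$ is the orthogonal projection of $\rL^2(B_i)$ onto $\rL^2(C_i)$. As this holds for all $i$, it is fixed by $q_1 \otimes \cdots \otimes q_d$. Thus $\rE(x) \in \rL^2(C) \cap \rL^\infty(B) = \rL^\infty(C)$.
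\end{proof}

To deduce Theorem \ref{thmA}, we need a well known fact about crossed products (see e.g.\ \cite[Corollary 3.4]{Su20}). We include its proof for completeness.

\begin{lem}\label{lem-coefficients}
Let $A \subset \rL^\infty(B)$ be a $\Lambda$-invariant unital von Neumann subalgebra. If all the Fourier coefficients of $x \in \rL(\Lambda \curvearrowright B)$ lie in $A$, then $x$ lies in the von Neumann algebra generated by $A$ and $\rL(\Lambda)$.
\end{lem}

\begin{proof}
We use the regular representation on $\ell^2(\Lambda, \rL^2(B))$, in which $(f\xi)(s) = (f \circ s)\,\xi(s)$ and $(u_\lambda \xi)(s) = \xi(\lambda^{-1}s)$. The matrix entries of $x$ are $x(s,t) = x_{st^{-1}} \circ s \in A$. Let $T$ be a bounded operator commuting with $\rL(\Lambda)$ and with $A$. The first condition gives $T(s,t) = T_{s^{-1}t}$, where $T_r = T(e,r)$. The second gives $f \, T_r = T_r \, (f \circ r)$ for all $f \in A$ and $r \in \Lambda$. Hence, with sums converging strongly and unconditionally,
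\begin{align*}
(xT)(s,t) = \sum_{r \in \Lambda} x(s,tr^{-1}) \, T_r
&= \sum_{r \in \Lambda} T_r \, (x_{srt^{-1}} \circ sr) \\
&= \sum_{r \in \Lambda} T(s,sr) \, x(sr,t) = (Tx)(s,t).
\end{align*}
So $x$ commutes with $T$, and the bicommutant theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The algebra $M$ contains the unitaries $u_\lambda$, so Theorem \ref{thmB} gives a product of boundaries $C = \prod_i C_i$ with $\rE(M) = \rL^\infty(C) \subset M$. In particular, $\rL(\Lambda \curvearrowright C) \subset M$. For $x \in M$ and $\lambda \in \Lambda$, we have $x_\lambda = \rE(xu_\lambda^*) \in \rE(M) = \rL^\infty(C)$. By Lemma \ref{lem-coefficients}, $x \in \rL(\Lambda \curvearrowright C)$. Hence $M = \rL(\Lambda \curvearrowright C)$.

Finally, if $M = \rL(\Lambda \curvearrowright \prod_i C_i')$ for some boundaries $C_i'$, then $\rL^\infty(\prod_i C_i') = \rE(M) = \rL^\infty(C)$. Integrating out all the variables but the $i$-th gives $\rL^\infty(C_i') = \rL^\infty(C_i)$ for every $i$.
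\end{proof}

\begin{rem}
In the proof of Theorem \ref{thm-slice}, the assumptions on the center, the quasi-center and injectivity serve only to obtain the last condition in \eqref{eq-choice}. For $x \in \rL^\infty(B)$, that condition is not needed: one takes $w_n = |x - a|^2$ and $U_n = O_n$, and obtains $x \circ \gamma_n \to a$ in $\rL^2(B)$. The proof of Theorem \ref{thmB} then shows that, as soon as every $p_i(\Gamma)$ is dense, every $\Gamma$-invariant von Neumann subalgebra of $\rL^\infty(B)$ comes from a product of boundaries. This is the Bader--Shalom factor theorem for lattices, which is thus a special case of the argument.
\end{rem}

\begin{thebibliography}{BBHP22}

\bibitem[AD26]{AD26} {\sc T. Amrutam, A. Dudko}, {\it Relative invariant subalgebra rigidity for Thompson's group $F$.} arXiv:2606.01268.

\bibitem[AH24]{AH24} {\sc T. Amrutam, Y. Hartman}, {\it Subalgebras, subgroups, and singularity.} Bull. Lond. Math. Soc. {\bf 56} (2024), 380--395.

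\bibitem[AJZ26]{AJZ26} {\sc T. Amrutam, Y. Jiang, S. Zhou}, {\it Non-commutative factor theorem for tensor products of lattices in product groups.} arXiv:2601.09875.

\bibitem[BBHP22]{BBHP22} {\sc U. Bader, R. Boutonnet, C. Houdayer, J. Peterson}, {\it Charmenability of arithmetic groups of product type.} Invent. Math. {\bf 229} (2022), 929--985.

\bibitem[BS06]{BS06} {\sc U. Bader, Y. Shalom}, {\it Factor and normal subgroup theorems for lattices in products of groups.} Invent. Math. {\bf 163} (2006), 415--454.

\bibitem[BH23]{BH23} {\sc R. Boutonnet, C. Houdayer}, {\it The noncommutative factor theorem for lattices in product groups.} J. \'Ec. polytech. Math. {\bf 10} (2023), 513--524.

\bibitem[CS14]{CS14} {\sc D. Creutz, Y. Shalom}, {\it A normal subgroup theorem for commensurators of lattices.} Groups Geom. Dyn. {\bf 8} (2014), 789--810.

\bibitem[Fu63]{Fu63} {\sc H. Furstenberg}, {\it A Poisson formula for semi-simple Lie groups.} Ann. of Math. {\bf 77} (1963), 335--386.

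\bibitem[HL26]{HL26} {\sc C. Houdayer, C. Le Bars}, {\it The noncommutative topological factor theorem for rank-one product lattices.} arXiv:2608.07421.

\bibitem[Mac62]{Mac62} {\sc G.W. Mackey}, {\it Point realizations of transformation groups.} Illinois J. Math. {\bf 6} (1962), 327--335.

\bibitem[Ma91]{Ma91} {\sc G.A. Margulis}, {\it Discrete subgroups of semisimple Lie groups.} Ergeb. Math. Grenzgeb. (3) {\bf 17}, Springer-Verlag, Berlin, 1991.

\bibitem[Pe14]{Pe14} {\sc J. Peterson}, {\it Character rigidity for lattices in higher-rank groups.} Preprint, 2014.

\bibitem[Su20]{Su20} {\sc Y. Suzuki}, {\it Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems.} Comm. Math. Phys. {\bf 375} (2020), 1273--1297.

\bibitem[Zh26]{Zh26} {\sc S. Zhou}, {\it On invariant subalgebras of noncommutative Poisson boundaries for higher rank lattices.} arXiv:2607.02450.

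\end{thebibliography}

\end{document}
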